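\documentclass[conference,a4paper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{url}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amsfonts}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{From Self-Coupling to Soft-Minoration:\\
A Proof without Types or Convex Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ and $Z$ be random vectors in $\R^n$, with $Y$ symmetric and integrable, and put $\rho(y):=\ln\E[e^{\ip{y}{Z}}]$.
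Liu's soft-minoration inequality bounds, in terms of $\E[\rho(Y)]$, the mutual information needed to couple $Z$ with a nearby copy of itself.
Its proof passes to type classes and applies theorems of Pajor and Barvinok from convex geometry.
We give a short proof that stays in dimension $n$ and uses only the basic rules for entropy and mutual information.
The main step couples any centered, finitely supported $U$ with a copy $\bar U$ so that $\E[\bar U|U]=tU$ and $I(U;\bar U)\le-\frac n2\ln(1-t^2)$.
It also shows that the constant previously available for Gaussian $Y$ is valid for every $Y$.
The original statement needs one correction: a two-point example shows that its distortion radius must be doubled.
We prove the inequality with this optimal radius, and with the original radius when $Y$ is Gaussian or the law of the copy is left free.
\end{abstract}

\section{Introduction}
For $Z\sim P_Z$ in $\R^n$, the function $\rho(y):=\ln\E[e^{\ip{y}{Z}}]$ is a smooth substitute for the maximum of $\ip{y}{z}$ over the support of $P_Z$.
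By Sudakov's minoration \cite{ledoux}, this maximum is large on average for Gaussian $y$ whenever the support has many well-separated points.
Liu \cite{liu2023} gave a soft analogue, in which $\rho$ replaces the maximum, a mutual information replaces the logarithm of the packing number, and $y$ is drawn from any symmetric integrable law $P_Y$.
To state it, write $\Pi(\cdot,\cdot)$ for the set of couplings, measure information in nats, and put
\begin{align}
\w(X)&:=\sup_{P_{XY}\in\Pi(P_X,P_Y)}\E[\ip{X}{Y}],
\\
F&:=\sup_{P_{YZ}\in\Pi(P_Y,P_Z)}\{\E[\ip{Y}{Z}]-I(Y;Z)\}.
\end{align}
For $\tau>1$, let $\kappa>0$ and $\theta(\tau)$ be determined by
\begin{align}
\theta(\tau)=\ln(1+\kappa)+\kappa\ln(1+\tfrac1\kappa)=2\kappa\arcosh\tau.
\label{e_theta}
\end{align}
Then \cite[Theorem~1]{liu2023} asserts that for all $l>0$ and $\tau>1$,
\begin{align}
\inf I(Z;\bar Z)\le n\ln\Big(1+\frac{2}{nl}\big(F+n\theta(\tau)\big)\Big),
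\label{e_liu}
\end{align}
the infimum being over $P_{Z\bar Z}\in\Pi(P_Z,P_Z)$ with $\w(\bar Z-Z)\le\tau nl/2$, and that the same holds with the larger quantity $\E[\rho(Y)]$ in place of $F$.
We call the bound imposed on $\w(\bar Z-Z)$ the \emph{radius}.

Such inequalities grew out of Cover's problem on the relay channel.
Wu, Barnes and \"Ozg\"ur \cite{wu} solved the Gaussian case, and Bai, Wu and \"Ozg\"ur \cite{bai} rederived the solution from a lower bound, for Gaussian $P_Y$, on the information-constrained transport value
\begin{align}
\w_R(Z):=\sup_{\substack{P_{YZ}\in\Pi(P_Y,P_Z)\\ I(Y;Z)\le R}}\E[\ip{Y}{Z}].
\end{align}
General discrete channels were treated by convex geometry in \cite{liu2022}, and \eqref{e_liu} comes from applying that method to type classes in $\R^{nN}$ with $N\to\infty$.
Besides large deviation estimates, the argument has two substantial inputs.
One is Pajor's packing bound \cite{pajor}, which rests on mixed volume inequalities.
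The other is Barvinok's approximation of convex bodies by polytopes \cite{barvinok}, which rests on John's ellipsoid, spectral sparsification and Chebyshev polynomials, and which produces the function \eqref{e_theta}.
We know of no other proof for general $P_Y$.
The later lower bounds in \cite{liu2025,liu2026} also use type classes; they concern Gaussian $P_Y$ and hold up to universal constants.

We split \eqref{e_liu} into two inequalities and prove each directly in $\R^n$.
The first says that for every $r>0$,
\begin{align}
\inf_{P_{V|Z}\colon \w(V-Z)\le r}I(Z;V)\le n\ln\Big(1+\frac{\w(Z)}{r}\Big).
\label{e_noise}
\end{align}
It follows in a few lines by adding to $Z$ a noise of nearly maximal entropy.
The second says that
\begin{align}
\w_R(Z)\ge\sqrt{1-e^{-2R/n}}\;\w(Z).
\label{e_compare}
\end{align}
It follows from a self-coupling lemma (Lemma~\ref{lem_couple}), whose proof is the chain rule and a second-order expansion of $\ln(1+x)$.
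Together they give the bound with $\theta(\tau)$ lowered to
\begin{align}
\theta_0(\tau):=-\tfrac12\ln(1-\tau^{-2}),
\end{align}
which \cite{liu2023} reaches only for Gaussian $P_Y$, by a separate sphere covering argument.

One constant in the statement has to change.
With the radius $\tau nl/2$, the inequality \eqref{e_liu} is \emph{false}, already for $n=1$, and so it is with the radius $\gamma\tau nl$ for any fixed $\gamma<1$ (Proposition~\ref{prop_radius}).
The factor is lost in the last step of the proof in \cite{liu2023}, where a packing number is bounded below using balls whose radius is half the separation; a maximal packing only gives a covering by balls of the full separation.
Theorem~\ref{thm_main} proves \eqref{e_liu} with the correct radius $\tau nl$, under the original hypotheses.
It also proves it with the radius $\tau nl/2$ when $\bar Z$ may have any law, and Theorem~\ref{thm_gauss} proves the original statement unchanged for Gaussian $P_Y$.
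The two corollaries drawn from \eqref{e_liu} in \cite{liu2023} remain true, with better constants (Corollary~\ref{cor_entropy}).

The closest predecessor of Lemma~\ref{lem_couple} is due to Zou, Chen, \"Ozg\"ur and Wang \cite{zou}.
They show that every law with a nonsingular covariance has a self-coupling that meets a given cross-covariance target at no more than the Gaussian information cost.
A covariance condition does not suffice for \eqref{e_compare}, since $Z$ may depend nonlinearly on $Y$, so we prescribe the whole conditional mean, as in Stein's linear regression condition \cite{stein}.
The perturbation in our proof is one step of Eldan's stochastic localization \cite{eldan}, written as a linear tilt \cite{cheneldan} and read as a noisy observation \cite{elalaoui}.
The additive test channel behind \eqref{e_noise} is a standard device of rate-distortion theory (see e.g.\ \cite{marsiglietti}).
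So is the passage from a test channel to a self-coupling by resampling, which appears in \cite[Section~II-C]{liu2026}.

\section{Preliminaries}\label{sec_prelim}
Throughout, $Y\sim P_Y$ is integrable and has the same law as $-Y$.
A supremum over couplings ranges over those for which the expression is defined, and may equal $+\infty$.
Differential entropy is denoted by $h$.

Call $U$ a \emph{quantization} of $Y$ if it is a finite-valued function of $Y$ with $\E[Y|U]=U$.
For integrable $X$,
\begin{align}
\w(X)=\sup_{P_{XY}\in\Pi(P_X,P_Y)}\ \sup_{U}\ \E[\ip{X}{U}],
\label{e_quant}
\end{align}
where $U$ ranges over quantizations.
For ``$\ge$'', redraw $Y$ from its conditional law given $U$.
For ``$\le$'', average $Y$ over the cells of a fine partition of the ball $\{\|y\|\le M\}$, and over the complement of the ball, where the average is zero by symmetry.
This makes $\E[\ip{X}{U}]$ arbitrarily close to $\E[\ip{X}{Y}1_{\{\|Y\|\le M\}}]$, and we let $M\to\infty$.
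A coupling of $X_1+X_2$ with $Y$ extends to a coupling of $(X_1,X_2)$ with $Y$, so \eqref{e_quant} and the symmetry of $Y$ give, for integrable vectors and $a\ne0$,
\begin{align}
\w(X_1+X_2)&\le\w(X_1)+\w(X_2),
\nonumber\\
\w(aX)&=|a|\,\w(X).
\label{e_norm}
\end{align}

The first lemma does the work of Pajor's bound.

\begin{lem}\label{lem_noise}
Let $Z$ be integrable and $r>0$. Then \eqref{e_noise} holds.
Its right side also bounds $\inf I(Z;\bar Z)$ over $P_{Z\bar Z}\in\Pi(P_Z,P_Z)$ with $\w(\bar Z-Z)\le2r$.
\end{lem}
\begin{proof}
Assume $\w(Z)<\infty$ and fix $\eta>0$.
The functional $N(X):=\w(X)+\eta\E[\|X\|]$ also satisfies \eqref{e_norm}.
The number $H:=\sup\{h(X)\colon N(X)\le1\}$ is finite, because a first moment bounds the entropy from above and the uniform law on a small ball is admissible.
Choose $X$ independent of $Z$ with $N(X)\le1$ and $h(X)\ge H-\eta$, and set $V:=Z+rX$.
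Then $\w(V-Z)\le r$ and $N(V)\le N(Z)+r$, so by scaling,
\begin{align}
I(Z;V)&=h(V)-h(rX)
\nonumber\\
&\le H+n\ln(N(Z)+r)-(H-\eta+n\ln r).
\end{align}
Letting $\eta\to0$ gives \eqref{e_noise}.
If $\bar Z$ is a conditionally independent copy of $Z$ given $V$, then $I(Z;\bar Z)\le I(Z;V)$ and $\w(\bar Z-Z)\le\w(\bar Z-V)+\w(V-Z)\le2r$.
\end{proof}

The second lemma does the work of Barvinok's theorem.
The idea is to split a law into slightly tilted laws, couple each of these with itself, and mix.
This raises the regression coefficient $t$ by about $(1-t)\epsilon^2$ and the mutual information by at most about $n\epsilon^2t/(1+t)$.
The ratio of the two increments is the derivative of $-\frac n2\ln(1-t^2)$.

\begin{lem}\label{lem_couple}
Let $p$ be a finitely supported law on $\R^n$ with mean $m_p$, and let $0\le t<1$.
There is $P_{U\bar U}\in\Pi(p,p)$ with
\begin{align}
\E[\bar U|U]=tU+(1-t)m_p
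\label{e_reg}
\end{align}
and $I(U;\bar U)\le-\frac n2\ln(1-t^2)$.
\end{lem}
\begin{proof}
Let $p$ range over all laws on a fixed finite subset of $\R^n$.
The self-couplings satisfying \eqref{e_reg} form the compact set $\mathcal K(p,t)$ of nonnegative matrices $\pi$ such that, for all $u$,
\begin{align}
\textstyle\sum_{\bar u}\pi(u,\bar u)=\sum_{\bar u}\pi(\bar u,u)&=p(u),
\nonumber\\
\textstyle\sum_{\bar u}\pi(u,\bar u)\,\bar u&=p(u)(tu+(1-t)m_p).
\label{e_linear}
\end{align}
This set contains $\pi_{p,t}:=t\diag(p)+(1-t)\,p\otimes p$.
Let $J(p,t)$ be the minimum of the mutual information over $\mathcal K(p,t)$.

The function $J$ is upper semicontinuous.
Indeed, let $\pi$ attain $J(p,t)$ and let $0<\lambda<1$.
For $(p',t')$ near $(p,t)$ we have $\pi_{p',t'}\ge\lambda\pi_{p,t}$ entrywise, so $\pi_{p',t'}+\lambda(\pi-\pi_{p,t})$ lies in $\mathcal K(p',t')$ by \eqref{e_linear}.
Now let $(p',t')\to(p,t)$ and then $\lambda\to1$, using the continuity of mutual information on a finite alphabet.

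Fix $c>n$ and put $\phi(t):=-\frac c2\ln(1-t^2)$.
It suffices to show that $J(p,t)\le\phi(t)$.
Since $J$ is bounded and $\phi(t)\to\infty$ as $t\to1$, the difference $J-\phi$ attains its maximum at some $(p,t)$.
Suppose that this maximum is positive.
Then $t>0$ and $p$ is not a point mass.
Condition \eqref{e_reg} is affinely invariant, so we may identify the affine hull of the support of $p$ with $\R^d$, $1\le d\le n$, in such a way that $p$ has mean $0$ and covariance $\Id$.

For small $\epsilon>0$, let $V$ be uniform on $\{-\epsilon,\epsilon\}^d$, and define a law $p_V$ and a number $s\in(0,t)$ by
\begin{align}
p_V(u):=p(u)(1+\ip{V}{u}),\qquad s+(1-s)\epsilon^2=t.
\end{align}
The mean of $p_V$ is $V$.
Given $V$, draw $(U,\bar U)$ from a coupling that attains $J(p_V,s)$.
Both $U$ and $\bar U$ have law $p$, and $\mathbb P[V=v|U]=2^{-d}(1+\ip{v}{U})$.
Hence $\E[V|U]=\epsilon^2U$ and
\begin{align}
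\E[\bar U|U]=sU+(1-s)\E[V|U]=tU.
\end{align}
Thus $P_{U\bar U}\in\mathcal K(p,t)$, and the chain rule gives
\begin{align}
J(p,t)&\le I(U;\bar U)
\nonumber\\
&=I(U;\bar U|V)+2I(U;V)-I(U,\bar U;V).
\label{e_chain}
\end{align}

We estimate the three terms as $\epsilon\to0$.
By the maximality of $(p,t)$, and since $t-s=(1-t)\epsilon^2+O(\epsilon^4)$,
\begin{align}
I(U;\bar U|V)&=\E[J(p_V,s)]\le J(p,t)-\phi(t)+\phi(s)
\nonumber\\
&=J(p,t)-\frac{ct}{1+t}\,\epsilon^2+O(\epsilon^4).
\label{e_first}
\end{align}
Given $V$, both $UU^\top$ and $\bar U\bar U^\top$ have mean $\Id+O(\epsilon)$, and by \eqref{e_reg} for $(p_V,s)$, the matrix $\bar UU^\top$ has mean $t\,\Id+O(\epsilon)$.
So $W:=(U+\bar U)/(1+t)$ satisfies
\begin{align*}
\E[W|V]=\tfrac{2}{1+t}V,\qquad \E[WW^\top|V]=\tfrac{2}{1+t}\Id+O(\epsilon).
\end{align*}
The vectors $U$ and $W$ are bounded uniformly in $\epsilon$, and $\|V\|^2=d\epsilon^2$.
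Therefore $\ln(1+x)=x-x^2/2+O(|x|^3)$ yields
\begin{align}
I(U;V)&=\E[\ln(1+\ip{V}{U})]=\tfrac{d}{2}\epsilon^2+O(\epsilon^3),
\label{e_second}\\
I(U,\bar U;V)&\ge\E[\ln(1+\ip{V}{W})]=\tfrac{d}{1+t}\epsilon^2+O(\epsilon^3).
\label{e_third}
\end{align}
The inequality in \eqref{e_third} is the nonnegativity of the relative entropy of $P_{V|U\bar U}$ with respect to the law $v\mapsto2^{-d}(1+\ip{v}{W})$.
Inserting \eqref{e_first}--\eqref{e_third} in \eqref{e_chain}, we get
\begin{align}
0\le\frac{(d-c)t}{1+t}\,\epsilon^2+O(\epsilon^3),
\end{align}
which is impossible for small $\epsilon$ because $d\le n<c$.
\end{proof}

\section{General $P_Y$}\label{sec_general}
We now combine the two lemmas, and then show that the radius obtained is the smallest possible.

\begin{thm}\label{thm_main}
Let $P_Y$ be a symmetric integrable law on $\R^n$, and let $P_Z$ be any law on $\R^n$.
For $\tau>1$ and $R:=n\theta_0(\tau)$,
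\begin{align}
\w(Z)/\tau\le\w_R(Z)\le F+R\le\E[\rho(Y)]+R.
\label{e_main1}
\end{align}
Consequently, for every $l>0$,
\begin{align}
\inf I(Z;\bar Z)\le n\ln\Big(1+\frac{2}{nl}\big(F+n\theta_0(\tau)\big)\Big),
\label{e_main2}
\end{align}
where the infimum may be taken over either of the following:
\begin{enumerate}
\item[(i)] all $P_{Z\bar Z}\in\Pi(P_Z,P_Z)$ with $\w(\bar Z-Z)\le\tau nl$;
\item[(ii)] all $P_{\bar Z|Z}$ with $\w(\bar Z-Z)\le\tau nl/2$.
\end{enumerate}
In \eqref{e_main2} one may replace $F$ by $\E[\rho(Y)]$, and $\theta_0(\tau)$ by $\theta(\tau)$.
\end{thm}
\begin{proof}
First let $Z$ be integrable.
Fix a coupling $P_{YZ}$ and a quantization $U$ of $Y$, so that $\E[U]=0$.
Form the Markov chain $Z-U-\bar U-\bar Y$, where $(U,\bar U)$ is given by Lemma~\ref{lem_couple} with $t=1/\tau$, and $(\bar U,\bar Y)$ has the law of $(U,Y)$.
Then $\bar Y\sim P_Y$, $I(\bar Y;Z)\le I(U;\bar U)\le R$, and
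\begin{align}
\E[\ip{\bar Y}{Z}]=\E[\ip{\bar U}{Z}]=\E[\ip{U}{Z}]/\tau.
\end{align}
These expectations converge absolutely, since $\E[\|\bar Y\|\,|\,\bar U]$ takes finitely many values.
By \eqref{e_quant}, this proves the first inequality in \eqref{e_main1}, which is \eqref{e_compare}.
The second holds by the definition of $F$.
The third follows by integrating the Gibbs inequality $\E[\ip{y}{Z}|Y=y]\le\rho(y)+D(P_{Z|Y=y}\|P_Z)$.
Lemma~\ref{lem_noise} with $r=\tau nl/2$ now gives \eqref{e_main2} in both cases.

To check that $\theta_0\le\theta$, put $x:=\arcosh\tau$.
By \eqref{e_theta}, $e^{2x}\ge1+1/\kappa$, so
\begin{align}
\theta_0(\tau)&=\ln\Big(1+\frac{2}{e^{2x}-1}\Big)\le\ln(1+2\kappa)
\nonumber\\
&\le\ln(1+\kappa)+\frac{\kappa}{1+\kappa}\le\theta(\tau),
\end{align}
where the last step uses $\ln(1+1/\kappa)\ge1/(1+\kappa)$.

It remains to remove the integrability assumption.
Let $Z'$ be the orthogonal projection of $Z$ onto the span $\mathcal L$ of the support of $P_Y$.
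Inner products with $Y$ or $U$ depend only on this projection.
So if $Z'$ is integrable, the same proof applies, with $V:=Z'+rX$ in Lemma~\ref{lem_noise}.
If it is not, we claim that $\w_R(Z)=\infty$, which leaves nothing to prove.
Take $M$ with $\alpha:=\mathbb P[\|Z\|>M]\le\frac12$, and let $Y_0\sim P_Y$ be independent of $Z$.
On $\{\|Z\|>M\}$ set $Y:=\pm Y_0$, with the sign chosen so that $\ip{Y}{Z}\ge0$.
There $P_{Y|Z}\le2P_Y$, so the mass used is at most $2\alpha P_Y\le P_Y$.
On $\{\|Z\|\le M\}$ draw $Y$ independently from the remaining mass, normalized.
Then $I(Y;Z)\le\alpha\ln2-\ln(1-\alpha)\le R$ for large $M$, while
\begin{align*}
\E[\ip{Y}{Z}]\ge\E[|\ip{Y_0}{Z'}|1_{\{\|Z\|>M\}}]-M\E[\|Y\|]=\infty,
\end{align*}
because $z\mapsto\E[|\ip{Y_0}{z}|]$ is a norm on $\mathcal L$.
\end{proof}

\begin{rem}
Our convention on undefined expectations does not weaken (i).
The difference $X:=\bar Z-Z$ that we construct is symmetric.
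Given any coupling of $X$ and $Y$, let $\zeta\in\{-1,1\}$ be the sign of $\ip{X}{Y}$ and let $\xi$ be an independent fair sign.
Then $(\xi X,\xi\zeta Y)$ is again a coupling, so $\E[|\ip{X}{Y}|]\le\w(X)\le\tau nl$.
\end{rem}

\begin{prop}\label{prop_radius}
Fix $0<\gamma<1$, and take the infimum in \eqref{e_liu} over self-couplings with $\w(\bar Z-Z)\le\gamma\tau nl$.
Then \eqref{e_liu} fails for some $l$, $\tau$ and finitely supported symmetric laws on $\R$, even with $\E[\rho(Y)]$ in place of $F$.
\end{prop}
\begin{proof}
Let $Z$ be uniform on $\{-a,a\}$.
For $0<\epsilon<\frac12$, let $Y$ take each of the values $\pm1/\epsilon$ with probability $\epsilon/2$, and be $0$ otherwise.
Then $\E[\rho(Y)]\le a\E[|Y|]=a$.
Choose $b,\tau>1$ with $\gamma b\tau<1$ and set $l:=2ab$, so that the radius is less than $2a$.

If a self-coupling has $q:=\mathbb P[\bar Z\ne Z]$, then $\bar Z-Z$ takes each of the values $\pm2a$ with probability $q/2$.
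When $q\ge\epsilon$, we can place the events $\{Y=\pm1/\epsilon\}$ inside $\{\bar Z-Z=\pm2a\}$, which gives $\w(\bar Z-Z)\ge2a$.
Hence every admissible self-coupling has $q<\epsilon$, and the left side of \eqref{e_liu} is at least $\ln2-h_{\rm b}(\epsilon)$, where $h_{\rm b}$ is the binary entropy.
The right side is at most $\ln(1+\frac{a+\theta(\tau)}{ab})$.
This does not depend on $\epsilon$, and it is less than $\ln2$ for large $a$.
Now take $\epsilon$ small.
\end{proof}

For an explicit instance with $\gamma=\frac12$, take $\tau=\frac54$, for which $\kappa=1$ and $\theta(\tau)=2\ln2$, together with $a=100$, $l=300$ and $\epsilon=0.01$.
The left side of \eqref{e_liu} then exceeds $0.63$, and the right side is below $0.52$.

The entropy bounds in \cite[Corollaries~3 and~4]{liu2023} were obtained from \eqref{e_liu} by letting $l\to0$.
They follow directly from \eqref{e_main1}, so the change of radius does not affect them.

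\begin{defn}[\cite{liu2023}]
Put ${\sf h}_1:=\sup\{h(X)\colon\w(X)\le n\}$.
\end{defn}

\begin{cor}\label{cor_entropy}
In the setting of Theorem~\ref{thm_main}, suppose that $h(Z)$ is defined and ${\sf h}_1<\infty$.
For all $R>0$ and $\tau>1$,
\begin{align}
\w_R(Z)&\ge n\sqrt{1-e^{-2R/n}}\,\exp\Big(\frac{h(Z)-{\sf h}_1}{n}\Big),
\\
h(Z)&\le{\sf h}_1+n\ln\Big(\frac\tau n\E[\rho(Y)]+\tau\theta_0(\tau)\Big).
\end{align}
\end{cor}
\begin{proof}
If $L>\w(Z)/n$, then $h(Z)-n\ln L=h(Z/L)\le{\sf h}_1$.
So $\w(Z)\ge n\exp(\frac{h(Z)-{\sf h}_1}{n})$, and \eqref{e_main1} applies.
\end{proof}

\section{The Gaussian Case}\label{sec_gaussian}
For Gaussian $P_Y$ the radius need not be doubled.
The following result contains \eqref{e_liu} with its original radius, as well as the mean square form in \cite[Theorem~2]{liu2023}.
As in \cite{zou}, the coupling consists of two samples from the posterior given a Gaussian observation.
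In this section only, we use Talagrand's inequality \cite{talagrand}: if $P_G$ is the standard Gaussian law on $\R^n$, then $\inf\E[\|X-G\|^2]\le2D(P_X\|P_G)$ for every law $P_X$, the infimum being over $\Pi(P_X,P_G)$.

\begin{thm}\label{thm_gauss}
Let $P_Y$ be the standard Gaussian law on $\R^n$.
For every $P_Z$ and $\sigma>0$ there is $P_{Z\bar Z}\in\Pi(P_Z,P_Z)$ with $\E[\|\bar Z-Z\|^2]\le n\sigma^2$ and
\begin{align}
I(Z;\bar Z)\le n\ln\Big(1+\frac{\w(Z)}{n\sigma}\Big).
\label{e_gauss}
\end{align}
In particular, \eqref{e_main2} holds over self-couplings with $\E[\|\bar Z-Z\|^2]\le\tau^2l^2n/4$, all of which satisfy $\w(\bar Z-Z)\le\tau nl/2$.
\end{thm}
\begin{proof}
Assume $\w(Z)<\infty$; then $Z$ is integrable, by the last part of the proof of Theorem~\ref{thm_main}.
For square integrable $X$ with a density, Talagrand's inequality reads $h(X)\le\w(X)+\frac n2\ln\frac{2\pi}{e}$.
Rescaling $X$ gives $h(X)\le\frac n2\ln(2\pi e)+n\ln\frac{\w(X)}{n}$.
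Let $V:=Z+sG$, with $s>0$ and $G$ an independent standard Gaussian vector.
Since $\w(V)\le\w(Z)+ns$,
\begin{align}
I(Z;V)\le n\ln\Big(1+\frac{\w(Z)}{ns}\Big)
\label{e_awgn}
\end{align}
when $Z$ is finitely supported.
The general case follows by taking quantizations $Z_k\to Z$ in $L^1$, because $\w(Z_k)\le\w(Z)$ (redraw $Z$ given $Z_k$) and mutual information is weakly lower semicontinuous.

Let $\bar Z$ be a conditionally independent copy of $Z$ given $V$, and put $\Delta(s):=\E[\|\bar Z-Z\|^2]$.
Both $V-Z$ and $V-\bar Z$ have the law of $sG$, so $\E[\|V-\frac{Z+\bar Z}{2}\|^2]=ns^2-\Delta(s)/4$.
The chain rule and the Gaussian maximum entropy bound give
\begin{align}
I(Z;\bar Z)&=I(Z;V)-h(V|\bar Z)+h(V|Z,\bar Z)
\nonumber\\
&\le I(Z;V)+\frac n2\ln\Big(1-\frac{\Delta(s)}{4ns^2}\Big).
\label{e_gain}
\end{align}

If $\Delta(\sigma)\le n\sigma^2$, then $s=\sigma$ proves \eqref{e_gauss}.
Otherwise, note that $\Delta(s)\le4ns^2\to0$ as $s\to0$, and that $\Delta$ is continuous.
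Indeed, if $\varphi_s$ is the density of $sG$, then $(Z,\bar Z,V)$ has density $\varphi_s(v-z)\varphi_s(v-\bar z)/\E[\varphi_s(v-Z)]$ with respect to $P_Z\otimes P_Z\otimes dv$.
Its law is thus continuous in $s$ in total variation, by Scheff\'e's lemma, and $\E[\|\bar Z-Z\|^4]\le16s^4\E[\|G\|^4]$ gives uniform integrability.
So there is $s$ with $\Delta(s)=n\sigma^2$.
Put $b:=(1-\frac{\sigma^2}{4s^2})^{1/2}\le1$.
From $4x(1-x)\le1$ with $x=\frac{\sigma^2}{4s^2}$ we get $b/s\le1/\sigma$, so \eqref{e_awgn} and \eqref{e_gain} yield
\begin{align*}
I(Z;\bar Z)\le n\ln\Big(b+\frac{b\,\w(Z)}{ns}\Big)\le n\ln\Big(1+\frac{\w(Z)}{n\sigma}\Big).
\end{align*}
For the last assertion, take $\sigma=\tau l/2$ and use \eqref{e_main1} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{rem}
The constants in Lemma~\ref{lem_couple} and in \eqref{e_compare} are optimal in every dimension.
If $Y$ and $Z$ are both standard Gaussian, then $\w(Z)=n$, and a coupling with $\E[\ip{Y}{Z}]=nt$ has $I(Y;Z)\ge h(Y)-h(Y-tZ)\ge-\frac n2\ln(1-t^2)$.
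Hence \eqref{e_compare} is an equality in this case, and a better constant in Lemma~\ref{lem_couple} would improve it.
\end{rem}

\end{document}
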